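\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Schur-concavity of entropies of weighted gamma sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Shannon entropy of a weighted sum of i.i.d.\ gamma random variables of arbitrary shape is Schur-concave in the squared weights. This extends to R\'enyi entropies of orders in $[1,2]$ and to all generalised gamma convolutions. For gamma summands, equal weights maximise the R\'enyi entropy of every order in $[1,\infty]$ under fixed variance. Both ranges of orders are optimal. We also find the sharp lower bound on the maximum of the density, and its order of magnitude for small shape parameters.
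\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 94A17, 60E07.

\noindent {\em Key words.} Entropy, Schur-concavity, gamma distribution, generalised gamma convolutions, weighted sums.
\end{footnotesize}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ random variables and, for a nonzero $a\in\R_+^n$, put
\[
S_a=\sum_{j=1}^n\sqrt{a_j}X_j,\qquad T_n=\frac1{\sqrt n}\sum_{j=1}^nX_j.
\]
As $a$ runs over the simplex $\sum a_j=1$, the variance of $S_a$ stays fixed, so the Shannon entropy $h(S_a)$ measures how close $S_a$ is to a Gaussian. Does every step towards equal weights bring it closer? In other words, is $a\mapsto h(S_a)$ Schur-concave?

Eskenazis, Nayar and Tkocz \cite{ENT} showed that it is for Gaussian mixtures. It need not be for symmetric log-concave summands \cite{MNT,Luo}. For two other basic laws, the location of the maximum is known. For uniform summands it is at equal weights, by recent work of Pang \cite{Pang} and Ky \cite{Ky}. For gamma summands of shape $\gamma$, Bartczak, Nayar and Zwara \cite{BNZ} proved $h(S_a)\le h(T_n)$ when $n\gamma\ge1$. Chasapis, Singh and Tkocz \cite{CST} established Schur-type comparisons for expectations of completely monotone functions of $S_a$. From these they deduced the same inequality, and its analogue for R\'enyi entropies of order $\alpha>1$ when $n\gamma<1$. All these arguments test $S_a$ against an explicit reference density, and they do not compare two unequal weight vectors.

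Our first aim is to answer the question for the gamma distribution, with no restriction on $n$ or $\gamma$. We also determine exactly which R\'enyi entropies are always Schur-concave and which are always maximal at equal weights. The main new ingredient is a property of the density of $S_a$ itself: its logarithmic derivative is convex for as long as it decreases, and it increases afterwards. The relevance of the third logarithmic derivative, for the density of $T_n$, was pointed out in \cite{BNZ} and is the basis of \cite{Pang,Ky}.

Our second aim concerns the maximum of the density. Its order of magnitude was found by Bobkov, Naumov and Ulyanov \cite{BNU} for $\gamma=1/2$, and in \cite{CST} for $\gamma\geq1/2$. We settle the case $\gamma<1/2$, left open in \cite[Remark 7]{CST}, and obtain the sharp lower bound for weights of arbitrary signs.

Section 2 contains the statements and Section 3 the proofs.

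\section{Results}

For a random variable $X$ with density $f$, the R\'enyi entropy of order $\alpha$ is $h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha$, with $h_1(X)=h(X)=-\int f\log f$ and $h_\infty(X)=-\log M(X)$, where $M(X)=\|f\|_\infty$. Infinite values are allowed. We write $a\prec b$ when $a$ is majorised by $b$.

The law $\Gamma(\gamma)$ has density $\Gamma(\gamma)^{-1}x^{\gamma-1}e^{-x}$ on $(0,\infty)$. A \emph{gamma sum} is a finite sum $\sum c_kY_k$ with $c_k>0$ and independent $Y_k\sim\Gamma(\gamma_k)$. Its \emph{total shape} is $\sum\gamma_k$. A \emph{generalised gamma convolution} is a weak limit of gamma sums. Examples include the lognormal, Pareto, inverse Gaussian and positive stable laws, see \cite{Bon}.

\subsection{Schur-concavity and maximal entropy}

Our main result reads as follows.

\begin{theorem}\label{thm:schur}
Let $X_1,\dots,X_n$ be i.i.d.\ with law $\Gamma(\gamma)$, $\gamma>0$, or, more generally, with any nondegenerate generalised gamma convolution law. Let $1\le\alpha\le2$. Then for nonzero $a,b\in\R_+^n$,
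\[
a\prec b\quad\Longrightarrow\quad h_\alpha(S_a)\ge h_\alpha(S_b).
\]
\end{theorem}

For $\alpha=1$ and $\gamma=1/2$, this says that the entropy of a nonnegative Gaussian quadratic form is Schur-concave in its squared eigenvalues. In the remaining statements, the $X_j$ are i.i.d.\ $\Gamma(\gamma)$.

\begin{theorem}\label{thm:max}
For all $\gamma>0$, $n\ge1$ and $1\le\alpha\le\infty$, we have $h_\alpha(S_a)\le h_\alpha(T_n)$ whenever $\sum a_j=1$.
\end{theorem}

This contains \cite[Corollaries 3 and 4]{CST}, and adds the cases $\alpha=1$, $n\gamma<1$ and $\alpha>1$, $n\gamma\ge1$. Neither range of orders can be enlarged, for any $\gamma$.

\begin{theorem}\label{thm:sharp}
Fix $\gamma>0$.
\begin{enumerate}
\item[(a)] If $2<\alpha\le\infty$ and $(n-2)\gamma\ge6$, then $a\mapsto h_\alpha(S_a)$ is not Schur-concave.
\item[(b)] If $0<\alpha<1$, then for every sufficiently large $n$ there is $a$ with $\sum a_j=1$ and $h_\alpha(S_a)>h_\alpha(T_n)$.
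\end{enumerate}
\end{theorem}

\subsection{Maximum density}

For $\alpha=\infty$, the weights may have arbitrary signs.

\begin{theorem}\label{thm:M1}
For all $\gamma>0$ and real $b_1,\dots,b_n$ with $\sum b_j^2=1$,
\[
M\Big(\sum_{j=1}^nb_jX_j\Big)\ge M(T_n)\ge\frac1{\sqrt{2\pi\gamma}},
\]
and $M(T_n)\to(2\pi\gamma)^{-1/2}$ as $n\to\infty$.
\end{theorem}

This improves the bound $(12\gamma)^{-1/2}$ of \cite[Theorem 6]{CST}. For $\gamma=1$, the bound $1/e$ follows from Tang's estimate of the density at the mean \cite{Tang}.

\begin{theorem}\label{thm:M2}
Let $k\geq1$ be an integer and $\frac1{k+1}\le\gamma<\frac1k$. Let $n>k$, $a_1\ge\dots\ge a_n>0$ and $\sigma^2=\sum_{j>k}a_j$. With positive constants depending only on $\gamma$,
\[
\frac{c_\gamma}{\sigma}\prod_{j=1}^k\Big(1+\frac{a_j}{\sigma^2}\Big)^{-\gamma/2}\le M(S_a)\le\frac{C_\gamma}{\sigma}\prod_{j=1}^k\Big(1+\frac{a_j}{\sigma^2}\Big)^{-\gamma/2}.
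\]
\end{theorem}

For $n\le k$ the density is unbounded, so this covers all cases with $\gamma<1$.

\begin{remark}
We do not treat weights of mixed signs for finite $\alpha$, nor the cases of equality.
\end{remark}

\section{Proofs}

Throughout, $\cE$ is standard exponential and $Z$ is standard Gaussian. Auxiliary random variables are independent of everything else. We record two facts.

A gamma sum of total shape $\beta$ has the law of $RY$, where $Y\sim\Gamma(\beta)$ and $R=\sum c_kD_k$ for an independent Dirichlet vector $(D_k)$. Its density is therefore
\begin{equation}\label{eq:dens}
f(x)=\frac{x^{\beta-1}}{\Gamma(\beta)}\,\E\big[R^{-\beta}e^{-x/R}\big],\qquad x>0,
\end{equation}
with $\min c_k\le R\le\max c_k$. In particular, $f$ decays exponentially and $f'/f-(\beta-1)/x$ is bounded.

Next, if $W$ has density $f$ and $W+\e Y$ has density $f_\e$, then $f_\e\to f$ in $L^1$ as $\e\to0$. By Young's inequality and Fatou's lemma,
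\begin{equation}\label{eq:smooth}
\|f_\e\|_\alpha\le\|f\|_\alpha,\qquad\lim_{\e\to0}\|f_\e\|_\alpha=\|f\|_\alpha,\qquad1\le\alpha\le\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm:schur}}

We start with the structural lemma. The factorisation in its Step 2 is the one used by Simon \cite{Si} and Kwa\'snicki \cite{Kw} to study bell-shaped densities.

\begin{lemma}\label{lm:shape}
Let $f$ be the density of a gamma sum and $u=f'/f$. There is $x_0\in[0,\infty]$ such that
\begin{equation}\label{eq:shape}
u'\le0\le u''\ \text{ on }(0,x_0),\qquad u'\ge0\ \text{ on }(x_0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Call a positive function on $(0,\infty)$ \emph{admissible} if it satisfies \eqref{eq:shape} for some $x_0$ and equals $x^{\beta-1}m(x)$ with $\beta>0$, $m$ entire and $m(0)>0$.

\emph{Step 1: if $f$ is admissible, then so is $F(x)=\int_0^xf$.} Plainly $F$ has the required form. Put $w=F'/F$, $\eta=w'/w=u-w$ and $\zeta=w''/w=\eta^2+\eta'$. Since $w-\beta/x$ is analytic at $0$, we have $\eta<0<\zeta$ near $0$. Moreover,
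\[
\eta'=u'-w\eta,\qquad\eta''=u''-w\zeta,
\]
which gives
\[
(F\eta)'=Fu',\qquad(Fw^{-2}\zeta)'=Fw^{-2}(u''-2\eta^3).
\]
By the first identity, $F\eta$ is nonincreasing on $(0,x_0)$ and nondecreasing on $(x_0,\infty)$. Hence there is $x_*\in[x_0,\infty]$ with $\eta<0$ on $(0,x_*)$ and $\eta\ge0$ on $(x_*,\infty)$. By the second identity, $\zeta>0$ on $(0,x_0)$. On $(x_0,x_*)$ we have $\zeta=\eta^2-w\eta+u'>0$. Thus $w$ satisfies \eqref{eq:shape} with $x_*$ in place of $x_0$.

Multiplication by $Ce^{\lambda x}$, $C>0$, $\lambda\in\R$, also preserves admissibility. Therefore so does convolution with an exponential density, which maps $f$ to $\lambda e^{-\lambda x}\int_0^xe^{\lambda t}f(t)\dd t$.

\emph{Step 2: factorisation.} For $S=\sum c_kY_k$ and $\vartheta(t)=\sum\gamma_k\1_{\{c_kt>1\}}$,
\[
\E e^{-sS}=\prod_k(1+c_ks)^{-\gamma_k}=\exp\Big(-\int_0^\infty\frac{s\,\vartheta(t)}{t(t+s)}\dd t\Big).
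\]
Write $\vartheta=\vartheta_1+\vartheta_2$ with $\vartheta_1=\max(\lceil\vartheta\rceil-1,0)$. As $\vartheta_1$ is nondecreasing and integer-valued, its factor is the Laplace transform of a sum of finitely many independent exponential variables (possibly none).

The function $\vartheta_2$ takes values in $[0,1]$ and is eventually equal to some $\beta_0>0$. By Steutel's theorem \cite[Chapter 9]{SSV}, the factor corresponding to such a $[0,1]$-valued function is the Laplace transform of a mixture of exponential laws, possibly with an atom at $0$. Our factor is a finite product of real powers of the $1+c_ks$. For large $s$ it equals $s^{-\beta_0}$ times a convergent power series in $1/s$ with positive constant term. So there is no atom, and termwise inversion shows that the density is $x^{\beta_0-1}m(x)$ with $m$ entire and $m(0)>0$. A mixture of exponential densities is log-convex, so this density is admissible with $x_0=0$. Step 1 finishes the proof.
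\end{proof}

Since $f$ is integrable, \eqref{eq:shape} forces $u<0$ on $(x_0,\infty)$. If the total shape exceeds $1$, then $f(0+)=0$ and $u(0+)=\infty$. In that case the analytic function $u$ has exactly one zero, and $f$ is strictly increasing before it and strictly decreasing after it.

\begin{lemma}\label{lm:int}
Let $f,u$ be as in Lemma \ref{lm:shape}, let $y>0$ and
\[
r(x)=2\log\frac{f(x)}{f(x+y)}+y\big(u(x)+u(x+y)\big).
\]
If $0<x_1<x_2$ and $f(x_1)\le f(x_2)$, then $\int_{x_1}^{x_2}r\ge0$.
\end{lemma}

\begin{proof}
Let $\Theta(t)=\log f(x_1+t)-\log f(x_2+t)$, so that $\Theta(0)\le0$. The integral equals
\[
Q(y)=2\int_0^y\Theta(t)\dd t-y\big(\Theta(0)+\Theta(y)\big).
\]
We have $Q(0)=0$ and $Q'(y)=\Theta(y)-\Theta(0)-y\Theta'(y)$. If $x_1+y\le x_0$, then \eqref{eq:shape} gives $u'(x_1+t)\le u'(x_2+t)$ for $0\le t\le y$. So $\Theta$ is concave on $[0,y]$ and $Q'(y)\ge0$. If $x_1+y>x_0$, then $u$ is negative and nondecreasing on $[x_1+y,\infty)$. So $\Theta'(y)\le0\le\Theta(y)$, and again $Q'(y)\ge0$.
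\end{proof}

The next lemma is the heart of the argument. We split the quantity of interest into a part handled by Plancherel's theorem and a part handled by Lemma \ref{lm:int}.

\begin{lemma}\label{lm:J}
Let $f$ be the density of a gamma sum of total shape at least $2$, let $1<\alpha<2$ and
\[
D(y)=\int_0^\infty f(x)\big(f(x)^{\alpha-1}-f(x+y)^{\alpha-1}\big)\dd x.
\]
Then $J(b)=b^{-2}\,\E D(b\cE)$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $z=\frac2\alpha-1\in(0,1)$, $\phi=f^{\alpha/2}$ and $\ell=\log\phi$. A subscript $0$ means evaluation at $x$, and a subscript $1$ evaluation at $x+y$. With $\delta=\ell_0-\ell_1$,
\[
D(y)=\int_0^\infty\phi_0\phi_1\big(e^\delta-e^{z\delta}\big)\dd x.
\]
Define functions $K$ and $L$ on $\R$ by
\[
K(\delta)=\frac{e^{-z|\delta|}-ze^{-|\delta|}}{1-z^2}-\frac z2(1+|\delta|)e^{-|\delta|},\qquad
\frac{e^\delta-e^{z\delta}}{1-z^2}=K(0)e^\delta-K(\delta)+L(\delta).
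\]
Then $D=(1-z^2)(D_1+D_2)$, where
\[
D_1(y)=\int_0^\infty\phi_0\phi_1\big(K(0)e^\delta-K(\delta)\big)\dd x,\qquad D_2(y)=\int_0^\infty\phi_0\phi_1L(\delta)\dd x.
\]

\emph{Step 1: $b^{-2}\E D_1(b\cE)$ is nonincreasing.} The Fourier transform of $K$ is
\[
\frac{2z(1-z^2)}{(z^2+\omega^2)(1+\omega^2)^2}>0,
\]
so $K(\delta)=\int\cos(\omega\delta)\dd\nu(\omega)$ for a finite positive measure $\nu$. Plancherel's theorem for $\Psi_\omega=\phi^{1+i\omega}\1_{(0,\infty)}$ gives
\[
\int_0^\infty\phi_0\phi_1\big(e^\delta-\cos(\omega\delta)\big)\dd x=\frac1{2\pi}\int_\R|\widehat{\Psi}_\omega(\xi)|^2\big(1-\cos(\xi y)\big)\dd\xi.
\]
It remains to note that $b^{-2}\E\big(1-\cos(\xi b\cE)\big)=\xi^2/(1+b^2\xi^2)$ is nonincreasing in $b$.

\emph{Step 2: $D_2(y)/y^2$ is nonincreasing.} This will finish the proof. For $\delta\le0$ we have $L(\delta)=\frac z2\delta e^\delta$, and for $\delta\ge0$,
\[
L(\delta)=\frac{2(z\sinh\delta-\sinh z\delta)}{1-z^2}+z\sinh\delta-\frac z2\delta e^{-\delta}.
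\]
Let
\[
\rho(\delta)=\begin{cases}\frac z2e^\delta,&\delta\le0,\\[2pt]\frac1z(\cosh z\delta-1)+z-\frac z2e^{-\delta},&\delta\ge0.\end{cases}
\]
Both $L$ and $\rho$ are $C^2$, and direct differentiation gives
\begin{equation}\label{eq:ode}
L''-L=2\rho',\qquad\rho-\rho''=\Big(\frac1z-z\Big)(\cosh z\delta-1)\1_{\{\delta>0\}}\ge0.
\end{equation}
The function $N=L-\delta\rho$ vanishes for $\delta\le0$ and solves $N''-N=\delta(\rho-\rho'')$. Hence $N(\delta)=\int_0^\delta\sinh(\delta-t)\,t\,(\rho-\rho'')(t)\dd t\ge0$ for $\delta\geq0$.

Let $\chi=\rho-\frac12(L'-L)$. By \eqref{eq:ode}, $\chi'=\frac12(L'-L)$, and so
\begin{equation}\label{eq:exact}
\frac{\partial}{\partial x}\big(\phi_0\phi_1\chi(\delta)\big)=\phi_0\phi_1\big[\rho(\delta)(\ell_0'+\ell_1')+(L-L')(\delta)\,\ell_1'\big].
\end{equation}
Each of $L,L',\rho,\chi$ is $O((1+|\delta|)e^\delta)$. By \eqref{eq:dens}, we also have $|\ell'(x)|\le C(1+1/x)$ and $\phi(x)^2\le Cxe^{-x/C}$. Thus all the integrals below converge absolutely, locally uniformly in $y>0$, and $\phi_0\phi_1\chi(\delta)$ vanishes at $x=0$ and $x=\infty$. Differentiating in $y$ and using \eqref{eq:exact},
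\[
D_2'(y)=\int_0^\infty\phi_0\phi_1(L-L')(\delta)\,\ell_1'\,\dd x=-\int_0^\infty\phi_0\phi_1\rho(\delta)(\ell_0'+\ell_1')\dd x.
\]
Since $2\delta+y(\ell_0'+\ell_1')=\frac\alpha2r$, with $r$ from Lemma \ref{lm:int}, we arrive at
\begin{equation}\label{eq:key}
2D_2(y)-yD_2'(y)=2\int_0^\infty\phi_0\phi_1N(\delta)\dd x+\frac\alpha2\int_0^\infty\phi_0\phi_1\rho(\delta)\,r\,\dd x.
\end{equation}

The first integral is nonnegative. For the second, the function $(s,t)\mapsto st\rho(\log(s/t))$ tends to $0$ when either variable does, and its mixed derivative is $(\rho-\rho'')(\log(s/t))$. By \eqref{eq:ode},
\[
\phi_0\phi_1\rho(\delta)=\iint_{0<t<s}\1_{\{\phi_0>s,\ \phi_1>t\}}\,(\rho-\rho'')\big(\log(s/t)\big)\dd s\,\dd t
\]
is a positive mixture of indicators. Fix $0<t<s<\max\phi$. By unimodality, $\{\phi>s\}=(p,q)$ and $\{\phi>t\}=(p',q')$ with $0<p'<p<q<q'$. So the set $\{x>0:\phi_0>s,\ \phi_1>t\}$ is either empty or the interval $(p,x_2)$ with $x_2=\min(q,q'-y)$. In the latter case $\phi(x_2)\ge s=\phi(p)$, and by Lemma \ref{lm:int} the integral of $r$ over this set is nonnegative. By Fubini's theorem, \eqref{eq:key} is nonnegative, as required.
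\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
First let $1<\alpha<2$ and let the $X_j$ be copies of a gamma sum $\sum c_kY_k$. Fix $\e>0$ and $Y\sim\Gamma(2)$, and let $f=f_a$ be the density of $S_a+\e Y$, where all $a_j>0$.

We differentiate in the weights by adding an exponential variable, a standard device (see e.g.\ \cite{RS,BTT}). The density $p_{\gamma,b}$ of $b$ times a $\Gamma(\gamma)$ variable satisfies $\partial_bp_{\gamma,b}=\frac\gamma b(p_{\gamma+1,b}-p_{\gamma,b})$, with the derivative continuous in $L^1$. As $\e Y$ has a bounded density, $a\mapsto f_a$ is $C^1$ with values in $L^\alpha$, and
\[
\frac{\partial f}{\partial a_j}(x)=\sum_k\frac{\gamma_k}{2a_j}\big(\E f(x-c_k\sqrt{a_j}\,\cE)-f(x)\big).
\]
Consequently,
\[
\frac{\partial}{\partial a_j}\int f^\alpha=-\frac\alpha2\sum_k\gamma_kc_k^2\,J(c_k\sqrt{a_j}).
\]
By Lemma \ref{lm:J} and the Schur--Ostrowski criterion, $a\mapsto\int f_a^\alpha$ is Schur-convex.

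If $W_m\to W$ in law, then the densities of $W_m+\e Y$ converge pointwise and are uniformly bounded. By Scheff\'e's lemma they converge in $L^1$, hence in $L^\alpha$. The Schur-convexity therefore extends to vectors with zero coordinates and to generalised gamma convolutions. It extends to $\alpha=2$ by continuity in $\alpha$.

A nondegenerate generalised gamma convolution is infinitely divisible with L\'evy density $x^{-1}\int e^{-tx}\dd U(t)$, for a nonzero measure $U$ on $(0,\infty)$ \cite[Chapter 3]{Bon}. This is at least $\beta x^{-1}e^{-\lambda x}$ for some $\beta,\lambda>0$, so the law has a gamma convolution factor. Hence $S_a$ has a density $g_a$, and $g_a\in L^{\alpha}$ for all $\alpha>1$ close to $1$. Letting $\e\to0$ and using \eqref{eq:smooth}, we get $\int g_a^\alpha\le\int g_b^\alpha$ for $a\prec b$ and $1<\alpha\le2$. Finally, $(1-\int g_a^\alpha)/(\alpha-1)$ increases to $h(S_a)$ as $\alpha\downarrow1$, by monotone convergence. This gives the case $\alpha=1$.
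\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}

We use the following result of Kwa\'snicki \cite[Corollary 1.2]{Kw}. Suppose an infinitely divisible law has a L\'evy density $\nu$ such that $x\nu(x)$ and $x\nu(-x)$ are completely monotone on $(0,\infty)$. Then its convolution with a Gaussian has a \emph{bell-shaped} density: the $j$th derivative tends to $0$ at $\pm\infty$ and changes sign exactly $j$ times, for every $j$. This applies to linear combinations of independent gamma variables with real coefficients.

\begin{lemma}\label{lm:mode}
Let $Y_j\sim\Gamma(\gamma_j)$, $0\le j\le n$, be independent. Suppose that $b_0<0$, that $0\le b_j\le b_1$ for $j\ge1$, and that $\sum_{j=0}^n\gamma_jb_j^3\ge0$. Let $F$ be the density of $\e Z+\sum_{j=0}^nb_j(Y_j-\gamma_j)$, where $\e>0$. Then $F$ has a unique maximiser $m$, and the function
\[
I(b)=-\E F''(m-b\cE)
\]
satisfies $I(b)>I(b_1)$ for $0\le b<b_1$.
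\end{lemma}

\begin{proof}
The density $F$ is analytic and bell-shaped. Hence $\{F''<0\}$ is a bounded interval, on which $-F''$ strictly increases and then strictly decreases. This interval contains the unique zero $m$ of $F'$. Put $v(y)=-F''(m-y)$, so that $I(b)=\E v(b\cE)$ and $I(0)=v(0)>0$.

We make one observation. Suppose that $\{y>0:v(y)>c\}=(0,y_0)$ and $I(b_1)\ge c$. For $0<b<b_1$ and $\kappa=1/b-1/b_1$,
\begin{equation}\label{eq:cross}
b\big(I(b)-c\big)=\int_0^\infty(v-c)e^{-y/b}\dd y>e^{-\kappa y_0}\int_0^\infty(v-c)e^{-y/b_1}\dd y\ge0.
\end{equation}

Let $F_j(x)=\E F(x-b_j\cE)$. Comparing characteristic functions gives
\begin{equation}\label{eq:stein}
F=F_j+b_jF_j',\qquad xF=-\e^2F'-\sum_j\gamma_jb_j^2F_j'.
\end{equation}
We have $F_j''(m)=-I(b_j)$ and $F'(m)=0$. Differentiating the first identity once and twice, we get $F_j'(m)=b_jI(b_j)$ and $b_jF_j'''(m)=I(b_j)-I(0)$. In particular, $b_1^2I(b_1)=F(m)-F_1(m)>0$. Evaluating the second identity and its second derivative at $m$ gives
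\begin{align}
mF(m)&=-\sum_j\gamma_jb_j^3I(b_j),\label{eq:m1}\\
mI(0)&=\e^2v'(0)+\sum_j\gamma_jb_j\big(I(b_j)-I(0)\big).\label{eq:m2}
\end{align}

Suppose that $I(b_1)\ge I(0)$. Then $v$ exceeds $v(0)$ somewhere on $(0,\infty)$, so its maximum is attained at a positive point. Hence $v'(0)\ge0$, $v<v(0)$ on $(-\infty,0)$, and $\{y>0:v(y)>v(0)\}$ has the form $(0,y_0)$. It follows that $I(b_0)<I(0)$, and by \eqref{eq:cross} that $I(b_j)\ge I(0)$ for $j\ge1$. Thus $b_j(I(b_j)-I(0))\ge0$ for every $j$, strictly for $j=0$. Now \eqref{eq:m2} gives $m>0$, whereas \eqref{eq:m1} gives $mF(m)\le-I(0)\sum\gamma_jb_j^3\le0$. This is a contradiction.

So $0<I(b_1)<I(0)$, and \eqref{eq:cross} with $c=I(b_1)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
For $\alpha\le2$ the claim follows from Theorem \ref{thm:schur}, and the case $\alpha=\infty$ follows from finite $\alpha$ by taking a limit. So let $2<\alpha<\infty$, $q=\alpha-1$ and $\beta=n\gamma$. Let $f$ and $g$ be the densities of $S_a$ and $T_n$. We must show $\|f\|_\alpha\ge\|g\|_\alpha$. If $\alpha(1-\beta)\ge1$, then $\|f\|_\alpha=\infty$ by \eqref{eq:dens}, so assume $\alpha(1-\beta)<1$.

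Then $g\in L^\alpha$, and $g^q/\int g^q$ is the density of $cY_0$, where
\[
c=\frac1{q\sqrt n},\qquad Y_0\sim\Gamma(\gamma_0),\qquad\gamma_0=1+q(\beta-1)\in(0,q\beta].
\]
For every $a$ in the simplex,
\[
\gamma_0c^3\le\frac{\gamma}{q^2\sqrt n}\le\gamma\sum_{j=1}^na_j^{3/2}.
\]
Thus, for fixed $\e>0$, Lemma \ref{lm:mode} applies to the density $F_a$ of the centred version of $S_a-cY_0+\e Z$, with $b_0=-c$ and $b_j=\sqrt{a_j}$ arranged in nonincreasing order.

The derivative of $\log\widehat F_a(\xi)$ in $a_j$ is $\frac\gamma2(i\xi)^2/(1-ib_j\xi)$. By Fourier inversion, $a\mapsto F_a$ is $C^1$ in the uniform norm, up to the boundary of the simplex, with $\partial_{a_j}F_a=\frac\gamma2F_j''$. Suppose that $a_j<a_1$, and move a small mass $t$ from $a_1$ to $a_j$. Then $F_a$ changes by $tH+o(t)$ uniformly, where $H$ is bounded and continuous and
\[
H(m)=\tfrac\gamma2\big(I(b_1)-I(b_j)\big)<0.
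\]
As $m$ is the unique maximiser of $F_a$, the maximum strictly decreases. So the minimum of $\max F_a$ over the simplex is attained at equal weights. Letting $\e\to0$ and using \eqref{eq:smooth},
\[
M(S_a-cY_0)\ge M(T_n-cY_0).
\]

We finish with H\"older's inequality, as in \cite{Yu,CST}. The left-hand side is at most $\|f\|_\alpha\|g\|_\alpha^q/\int g^q$. The density of $T_n-cY_0$ is continuous, since $g\in L^\alpha$ and $g^q\in L^{\alpha/q}$, and its value at $0$ is $\|g\|_\alpha^{q+1}/\int g^q$. Hence $\|f\|_\alpha\ge\|g\|_\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Both examples are suggested by the Edgeworth expansion of the R\'enyi entropy \cite{BM}.

\begin{proof}[Proof of (a)]
Let $f$ be the $\Gamma(\beta)$ density with $\beta=(n-2)\gamma\ge6$, and let $u=f'/f$. Then $u''=2(\beta-1)/x^3>0$. Consider the vectors
\[
(\e^2,0,1,\dots,1)\succ(\e^2/2,\e^2/2,1,\dots,1).
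\]
Up to translation, the corresponding sums have densities $f_\e(x)=\E f(x-\e V)$ and $\tilde f_\e(x)=\E f(x-\e\tilde V)$, where $V=X_1-\gamma$ and $\tilde V=(X_1+X_2-2\gamma)/\sqrt2$. These two variables have the same first two moments, and third moments $2\gamma$ and $\sqrt2\gamma$. By Taylor's formula,
\[
f_\e-\tilde f_\e=-c\e^3f'''+O(\e^4)\quad\text{in }L^1\cap L^\infty,\qquad c=(2-\sqrt2)\gamma/6.
\]
For $2<\alpha<\infty$, convexity gives $\int f_\e^\alpha-\int\tilde f_\e^\alpha\le-\alpha c\e^3\big(\int f^{\alpha-1}f'''+o(1)\big)$. Integrating by parts,
\[
\int f^{\alpha-1}f'''=\int f^\alpha(u''+3uu'+u^3)=\frac{(\alpha-1)(\alpha-2)}{\alpha^2}\int f^\alpha u''>0.
\]
So for small $\e$ the majorising vector has strictly larger entropy. For $\alpha=\infty$, note that $f'''=fu''>0$ at the mode of $f$. For small $\e$, we thus have $f_\e<\tilde f_\e$ on a fixed neighbourhood of the mode, and this neighbourhood contains the maximisers of $f_\e$. Hence $\|f_\e\|_\infty<\|\tilde f_\e\|_\infty$.
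\end{proof}

\begin{proof}[Proof of (b)]
Let $\bar X=(X_1-\gamma)/\sqrt\gamma$. Let $\varphi$ and $p_\e$ be the densities of $Z$ and $\e\bar X+\sqrt{1-\e^2}Z$. Then $p_\e(x)/\varphi(x)=\E\mathcal M_\e(x,\bar X)$, where
\[
\mathcal M_\e(x,t)=\frac1{\sqrt{1-\e^2}}\exp\Big(\frac{2\e xt-\e^2(x^2+t^2)}{2(1-\e^2)}\Big)=\sum_{j\ge0}\frac{\e^j}{j!}H_j(x)H_j(t)
\]
is Mehler's kernel and the $H_j$ are the monic Hermite polynomials. For $\e\le1/2$, its fifth derivative in $\e$ is at most $C(1+|x|+|t|)^{10}e^{2\e|xt|}$ in absolute value. So, uniformly for $|x|\le A=\log(1/\e)$,
\[
\frac{p_\e(x)}{\varphi(x)}=1+\frac{\e^3}{3\sqrt\gamma}H_3(x)+\frac{\e^4}{4\gamma}H_4(x)+O(\e^5A^{10}).
\]
Raise this to the power $\alpha$ and integrate against $\varphi^\alpha$ over $[-A,A]$. The Gaussian tails are $o(\e^4)$, the function $H_3$ is odd, and $\int\varphi^\alpha H_4=3(\alpha^{-1}-1)^2\int\varphi^\alpha>0$. Hence $\int p_\e^\alpha>\int\varphi^\alpha$ for some small $\e$, which we fix.

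Take $a=(\e^2,\frac{1-\e^2}{n-1},\dots,\frac{1-\e^2}{n-1})$. Standardised gamma densities converge uniformly to $\varphi$ as the shape grows. So the density of $(S_a-\E S_a)/\sqrt\gamma$ converges pointwise to $p_\e$ as $n\to\infty$. By Fatou's lemma, $\liminf h_\alpha(S_a)>h_\alpha(\sqrt\gamma Z)$. On the other hand, $h_\alpha(T_n)\to h_\alpha(\sqrt\gamma Z)$ by Stirling's formula.
\end{proof}

\subsection{Proof of Theorems \ref{thm:M1} and \ref{thm:M2}}

Signs are removed by a reflection argument.

\begin{lemma}\label{lm:sign}
For independent gamma sums $U$ and $V$, we have $M(U-V)\ge M(U+V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:smooth}, we may assume that both have total shape at least $2$. Let $f$ be either density and $u=f'/f$. For $t>0$ there is a unique $m(t)>t$ with $f(m(t)-t)=f(m(t)+t)$, and $(m(t)-p)\big(f(p+t)-f(p-t)\big)\ge0$ for all $p$.

Put $u_\pm=u(m(t)\pm t)$, so that $u_->0>u_+$. On $[m(t)-t,m(t)+t]$, the function $u$ lies below its chord. Indeed, beyond $x_0$ we have $u\le u_+$ by \eqref{eq:shape}, and before $x_0$ it is convex. The integral of $u$ over this interval is $0$, so $u_-+u_+\ge0$. Implicit differentiation gives $m'=(u_-+u_+)/(u_--u_+)\ge0$.

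Let $f_1,m_1$ and $f_2,m_2$ correspond to $U$ and $V$, and fix $c\in\R$. As $m_1$ is nondecreasing and $c-m_2$ is nonincreasing, the closed intervals with endpoints $m_1(t)$ and $c-m_2(t)$ intersect pairwise. They therefore have a common point $p$. For this $p$, the two brackets below never have opposite signs, so
\begin{align*}
0&\le\int_0^\infty\big[f_1(p+t)-f_1(p-t)\big]\big[f_2(c-p+t)-f_2(c-p-t)\big]\dd t\\
&=\int f_1(x)f_2(x+c-2p)\dd x-\int f_1(x)f_2(c-x)\dd x.
\end{align*}
The last two integrals are the densities of $U-V$ at $2p-c$ and of $U+V$ at $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M1}]
By Lemma \ref{lm:sign} and Theorem \ref{thm:max},
\[
M\Big(\sum b_jX_j\Big)\ge M\Big(\sum|b_j|X_j\Big)\ge M(T_n).
\]
Taking one weight equal to zero shows that $M(T_n)$ is nonincreasing in $n$. Its limit is $(2\pi\gamma)^{-1/2}$ by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M2}]
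By homogeneity, assume $\sigma=1$. Let $W=\sum_{j>k}\sqrt{a_j}X_j$. Chebyshev's inequality gives $\pp(|W-\E W|\le2)\ge3/4$. Also,
\[
\pp(\sqrt{a_j}X_j\le1)\ge\frac{(1+a_j)^{-\gamma/2}}{e\,\Gamma(\gamma+1)}.
\]
If the first event and the events $\{\sqrt{a_j}X_j\le1\}$, $j\le k$, all occur, then $S_a$ lies in a fixed interval of length $k+4$. Independence gives the lower bound.

For the upper bound we combine estimates from \cite{CST}. By \cite[Theorem 16]{CST}, after rescaling, $M(S_a)\le C_\gamma(a_1\cdots a_k)^{-\gamma/2}$. This suffices when $a_k\ge\frac1{k+2}$.

Otherwise, the squared weights in $W$ sum to $1$ and are all at most $\frac1{k+2}$. By \cite[Lemma 14]{CST}, this implies $M(W)\le C_\gamma$. Let $l<k$ be the number of indices with $a_j\ge1$. If $l=0$, then $M(S_a)\le M(W)$ suffices. If $l\geq1$, the density of $U=\sum_{j\le l}\sqrt{a_j}X_j$ is at most $\Gamma(l\gamma)^{-1}(a_1\cdots a_l)^{-\gamma/2}x^{l\gamma-1}$, by \cite[Lemma 15]{CST}. Splitting the convolution integral at $x=1$ and using $l\gamma<1$,
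\[
M(S_a)\le M(U+W)\le\frac{(a_1\cdots a_l)^{-\gamma/2}}{\Gamma(l\gamma)}\Big(\frac{M(W)}{l\gamma}+1\Big).
\]
This is the desired bound, because $1+a_j\le2a_j$ for $j\le l$ and $1+a_j\le2$ for $j>l$.
\end{proof}

\end{document}
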